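# Locking of the Bragg glass by planar defects of high Miller index

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that orientation alone does not decide whether a planar defect pins the Bragg glass. Within the Gaussian theory of this phase, we prove that a plane parallel to the magnetic field locks the flux line lattice for any Miller indices, provided the positional correlation length exceeds an orientation dependent threshold. This disproves the conjecture that only the main lattice planes are relevant even at large defect potential. The density oscillations near a locked plane decay with exponent $g$ instead of the weak coupling value $2g-1$. At fixed point disorder, planes of sufficiently high index are proved to stay rough at every strength.

---

Point impurities pin the flux lines of a type-II superconductor, but weak impurities leave much of the Abrikosov order intact. Beyond the positional correlation length $L_a$ the displacements grow only logarithmically, and translational correlations decay with an exponent $\eta\approx1.15$ [1,2]. Real crystals also contain twin boundaries, and one has to ask which of them this Bragg glass can ignore.

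Emig and Nattermann [3] answered the question for a weak defect plane parallel to the field. For coprime Miller indices $m_D,n_D$, its coupling on scale $R$ varies as $R^{1-g}$, where $g=\eta(m_D^2+m_Dn_D+n_D^2)/2>1/2$. Only the main lattice planes have $g<1$. All others are irrelevant at weak coupling, and the density oscillations they induce decay with exponent $2g-1$. These authors conjectured that the threshold $g=1$ persists for strong defects. The later treatment by Petković, Emig and Nattermann [4] also finds only the main planes relevant. Both works replace the Bragg glass by an effective Gaussian theory.

Here we treat the same theory without expanding in the defect strength, and find that the conjecture fails. For every $g$, a strong defect is locked once $\ln(L_a/b)$ exceeds a constant times $g^2$, where $b$ is the short distance cutoff of elasticity theory. A defect of any fixed strength, with piecewise parabolic potential, is locked if the point disorder is weak enough. The density oscillations then decay with exponent $g$, also for $g>1$. Conversely, at fixed $L_a$ a plane of sufficiently high index cannot be locked at all. The critical orientation is therefore not universal, and the critical Miller index diverges in the limit of weak point disorder.

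These results mark a limit of the analogy with an impurity in a Luttinger liquid, where weak and strong barriers share one threshold [5]. On a defect plane the kinks are closed step lines. A step of size $R$ costs an elastic energy $R\ln R$, while its optimal gain from the disorder is only of order $\sqrt g\,R(\ln R)^{3/4}$ [6,7]. The closest rigorous result is that of Ding, Huang and Maia [8], who used the $R\ln R$ energy to prove order in the planar random field Ising ferromagnet with $r^{-3}$ couplings at *weak* disorder. We need arbitrary $g$, unbounded heights and couplings of either sign. Disordered long-range height models in one dimension are studied in Ref. [9]. Long-range contours and the coarse graining of random fields go back to Ref. [10].

First we fix the model. Let $h=u_\perp/\ell$ be the normal displacement on the defect, in units of the spacing $\ell$ of the lattice planes parallel to it. Eliminating the bulk in the Gaussian theory [3,4] leaves

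$$\mathcal H=\tfrac12(h,Qh)-(f,h)+\sum_xW_x(h_x).\tag{1}$$

Steps on a strong defect are narrower than $L_a$, so we retain all scales down to $b$. Thus $x$ runs over a square lattice of spacing $b=1$, and $(\cdot,\cdot)$ is the scalar product. The elastic kernel $Q(q)$ is real, even and periodic, and behaves as $K(\hat q)|q|$ at small $q$. In suitable energy units it obeys, on the Brillouin zone,

$$Q(q)\ge|q|,\qquad|\partial^\alpha Q(q)|\le A|q|^{1-|\alpha|}\quad(|\alpha|\le4).\tag{2}$$

The quadratic replica Hamiltonian is equivalent to a centered Gaussian force $f$ with spectrum $S(q)=Q(q)^2\langle|h_q|^2\rangle_0$, where the subscript denotes the defect-free ground state. Logarithmic roughness beyond $L_a$ and random manifold scaling below it give

$$S(q)\le Ag\min\{1,(|q|L_a)^{-2\zeta}\},\tag{3}$$

with $\zeta\approx0.175$. Any $0<\zeta\le1/2$ will do. Below, $C$ and $c$ are positive constants that depend only on $A$ and $\zeta$, and $\langle\cdot\rangle$ is the thermal and disorder average.

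We consider two kinds of potential on the square $\Lambda=\{-L,\dots,L\}^2$.

(a) The Villain form $e^{-W(h)/T}=\sum_{n\in\mathbb Z}e^{-v(h-n)^2/2T}$, of any strength $v>0$. It is piecewise parabolic at $T=0$. Outside $\Lambda$ only the well $n=0$ is kept. The step width is $w=\max(1,1/v)$.

(b) At $T=0$, any continuous $W_x$ of period one with deep wells, and $h=0$ outside $\Lambda$. Deep means that $W_x(h)-W_x(0)\ge C_1$ whenever $\operatorname{dist}(h,\mathbb Z)\ge1/C_1$, for a large constant $C_1$. Here $n_x$ is the integer nearest to $h_x$, and $w=1$. This includes a strong cosine, with or without the random phase term of Ref. [3].

We shall prove the following statements.

**(I) Locking.** Suppose that

$$\ln L_a\ge C\,(g^2+\ln w),\tag{4}$$

and in case (a) that $T\le c/w^2$. Then for all $x$ and $L$

$$\langle n_x^2\rangle\le e^{-c(\ln L_a)^2/g}+e^{-c/(wT)},\tag{5}$$

and $\langle h_x^2\rangle$ is bounded uniformly in $L$.

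**(II) Density oscillations.** Assume (4), case (a), $T=0$, and the bulk scaling relations (18) and (19) below. At distance $L_\perp\ge L_a$ from the defect, uniformly in $L$,

$$e^{-Cg}(L_a/L_\perp)^g\le\langle\cos2\pi h(L_\perp)\rangle\le e^{Cg}(L_a/L_\perp)^g.\tag{6}$$

**(III) Roughness.** If $s=\min_qS(q)\ge C$, then $\langle h_0^2\rangle\ge cs\ln L$. This holds at every $T\ge0$, for potential (a) and for all continuous $W_x$ of period one that are independent of $f$.

We start with the energy of steps. In case (a) the integral over $h$ is Gaussian. It leaves the energy $\frac12(n,\tilde Qn)-(\tilde f,n)$ for the integers $n$, with

$$\tilde Q=\frac{vQ}{v+Q},\qquad\tilde f=\frac{v}{v+Q}f.$$

In case (b) put $\tilde Q=Q$ and $\tilde f=f$. In both cases $\tilde f$ obeys (3), and $\tilde Q(q)\ge\frac12\min(|q|,1/w)$. The derivative bounds (2) hold for $\tilde Q$ uniformly in $v$. Decomposing the Fourier integral into dyadic shells therefore gives $|\tilde Q(x)|\le C|x|^{-3}$.

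For an integer field $m$ of finite support, put $E=(m,\tilde Qm)$. Let $\Delta_tm$ be a difference of $m$ over a distance $t$ along a lattice axis. With sums over all sites and both axes, define

$$p_k=2^{-k}\sum|\Delta_{2^k}m|,\qquad d_k=2^{-k}\sum|\Delta_{2^k}m|^2,\qquad D=\sum_{t\ge1}t^{-2}\sum|\Delta_tm|^2.$$

The quantity $p_k$ measures the length of the steps at resolution $2^k$. We have

$$p_{k+1}\le p_k\le d_k,\qquad\sum_{2^k\ge w}d_k\le CE,\qquad D+\sum_{k\ge0}d_k\le CwE.\tag{7}$$

The first relation uses the triangle inequality and the integrality of $m$. The others follow by Fourier transformation, since $\sum_{2^k\ge w}2^{-k}\min(1,4^kq^2)\le C\min(|q|,1/w)$ and $\sum_tt^{-2}\min(1,t^2q^2)\le C|q|$.

Next we take any configuration with $n_0\ne0$ and select a group of steps to remove. The origin plays no special role, and the argument applies at any site.

Call a bond a step if $n$ differs at its ends, and join two steps if they lie on a common plaquette. The connected components are the contours $\gamma$. The part of $\nabla n$ carried by one contour is curl free. Hence $n=\sum_\gamma n_\gamma$, with integer fields $n_\gamma$ supported in $\Lambda$. Put $\|\gamma\|=\sum|\nabla n_\gamma|$. The endpoints of the steps of $\gamma$ form a connected set $\bar\gamma$ of at most $2\|\gamma\|$ sites. Since $2|n_\gamma(x)|$ is at most the variation of $n_\gamma$ along the column through $x$,

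$$\sum_{x\in\text{row}}|n_\gamma(x)|\le\|\gamma\|/2,\tag{8}$$

and likewise for columns.

Fix $\delta\le1/4$. Among the finite connected sets $U\ni0$, choose one that maximizes

$$\Phi(U)=\sum_{\bar\gamma\subset U}\|\gamma\|-\delta|U|.$$

Put $m=\sum_{\bar\gamma\subset U}n_\gamma$ and $n'=n-m$. Let $\mathcal P$ be a path starting in $U$. Adding to $U$ both $\mathcal P$ and all remaining contours that meet $U\cup\mathcal P$ cannot increase $\Phi$. These contours therefore satisfy

$$\sum\|\gamma\|\le2\delta|\mathcal P|.\tag{9}$$

Taking $\mathcal P$ empty shows that no remaining contour meets $U$, so each remaining $n_\gamma$ is constant on $U$. This constant is zero. Otherwise, by (8), a path of at most $\|\gamma\|/2$ sites would lead from $U$ to $\bar\gamma$, contradicting (9). In particular $m_0=n_0\ne0$. Equations (8) and (9) now give

$$\sum_{x\in\mathcal P}|n'_x|\le2\delta|\mathcal P|\tag{10}$$

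for every path that starts in $U$ and consists of at most two straight segments.

This sparseness controls the interaction of $m$ with the remaining steps. Since $\sum_x\tilde Q(x)=0$,

$$|(m,\tilde Qn')|\le C\sum_{x\ne y}|n'_x|\,\frac{|m_x-m_y|}{|x-y|^3}.$$

Let $z$ be the site in the row of $x$ and the column of $y$, and use $|m_x-m_y|\le|m_x-m_z|+|m_z-m_y|$.

In the first term, the sum over $y$ leaves a weight $C|m_x-m_z|\,|x-z|^{-2}$. Fix $z$ and move $x$ away from it along the row. The weight vanishes on the interval of constant $m$ that contains $z$. Every other such interval begins at a site of $U$, and the weight is nonincreasing along it. Summation by parts with (10) thus replaces $|n'_x|$ by $2\delta$.

In the second term put $t=|z-y|$. If $m_z\ne m_y$, the column meets $U$ within distance $t$ of $z$. By (10), the sum of $|n'_x|$ over the sites of the row with $|x-z|\le t'$ is at most $C\delta(t+t')$. Hence $\sum_x|n'_x||x-y|^{-3}\le C\delta t^{-2}$.

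Both terms are therefore at most $C\delta D$. Choosing $\delta=c/w$, we obtain from (7)

$$|(m,\tilde Qn')|\le E/8.\tag{11}$$

Moreover, $\Phi(U)\ge-\delta$ gives

$$|U|\le2p_0/\delta\le Cw^2E.\tag{12}$$

In case (b) we also need $r=h-n$ to be small in the ground state. Let $Q_{00}\le C$ be the on-site element of $Q$. Comparison with $h_x\pm1$ shows that $|(f-Qh)_x|\le Q_{00}/2$. Comparison with $h_x\to n_x$ then gives $W_x(h_x)-W_x(0)\le Q_{00}/2$. For large $C_1$ it follows that $|r_x|\le1/C_1$, and so $|(m,Qr)|\le CD/C_1\le E/8$. The shift $h\to h-m$ leaves the potential unchanged.

In both cases, removing $m$ thus lowers the energy by at least $E/4-|(\tilde f,m)|$. Let $\mathcal C$ be the set of all nonzero integer fields of finite support whose steps lie in a connected set $U\ni0$ obeying (12). Define

$$X=\sup_{m\in\mathcal C}\big(|(\tilde f,m)|-E/8\big)_+.$$

The energy released is then at least $E/8-X$. The main estimate is that (4) implies

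$$\langle X^2\rangle\le e^{-c(\ln L_a)^2/g}.\tag{13}$$

To prove (13) we divide the scales into groups, and balance the force in each group against the line tension accumulated in the preceding one. Put $k_0=0$, let $k_1$ be the largest even integer with $2^{k_1}\le L_a^{1/2}$, and put $k_{j+1}=2k_j$ for $j\ge1$. Let $P_j$ denote averaging over the nested dyadic squares of side $R_j=2^{k_j}$.

For a field $\psi$ with $P_1\psi=0$, the Poincaré inequality in each square gives $\int|q|^{-2}|\psi_q|^2\le CR_1^2\|\psi\|^2$. By Hölder's inequality, $\int|q|^{-2\zeta}|\psi_q|^2\le CR_1^{2\zeta}\|\psi\|^2$. Together with (3), this bounds the covariance of $\tilde f$ by

$$\sum_{j\ge0}s_j(P_j-P_{j+1}),\qquad s_0=CgL_a^{-\zeta},\quad s_j=Cg\ \ (j\ge1).$$

Since $X^2$ is convex in $\tilde f$, adding an independent centered field increases its mean. We may therefore assume that $\tilde f$ has exactly this covariance.

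For a square $B$ of side $R_{j+1}$, consider the fields $\psi$ supported in $B$ that have zero mean and are constant on squares of side $R_j$. Let $t(\psi)$ be the sum of $|\nabla\psi|$ over the bonds inside $B$, and put

$$M_B=\sup_\psi|(\tilde f,\psi)|/t(\psi).$$

These spaces of fields are orthogonal for different squares, so the $M_B$ are independent.

We use the Leighton–Shor bound [6] in the form given in Sec. 2 of Ref. [7]. Place independent standard normal variables on an $N\times N$ grid, $N\ge2$. For each connected set, divide the modulus of their sum by the number of its boundary bonds. The maximum of this ratio has mean at most $C(\ln N)^{3/4}$.

Apply this to the level sets of $\psi$ on the grid of $R_j$-squares. Because $\psi$ has zero mean, its jumps across the boundary of $B$ add at most $Ct(\psi)$, by the discrete trace inequality. Also $\|\psi\|\le Ct(\psi)$, by the isoperimetric inequality. Gaussian concentration then yields

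$$\langle M_B\rangle\le C\sqrt{s_j}\,k_{j+1}^{3/4},\qquad\Pr(M_B>\langle M_B\rangle+u)\le e^{-u^2/Cs_j}.$$

Introduce thresholds $\tau_0=\varepsilon/w$ and $\tau_j=\varepsilon k_j$ for $j\ge1$, where the small constant $\varepsilon$ is fixed below. Condition (4), whose constant is chosen last, gives $\tau_j/\sqrt{s_j}\ge c\,k_{j+1}/\sqrt g$ for all $j\ge0$. It also gives $\langle M_B\rangle\le\tau_j/2$, which requires $k_1^{1/4}\ge C\sqrt g$. This is the origin of the term $g^2$ in (4). Consequently

$$\Pr(M_B>\tau_j+u)\le\pi_j\,e^{-u^2/Cs_j},\qquad\pi_j=e^{-ck_{j+1}^2/g}.\tag{14}$$

Now decompose $m=\sum_j(P_j-P_{j+1})m$. Let $t_B$ and $u_B$ be the sums of $|\nabla P_jm|$ and $|\nabla P_jm|^2$ over the bonds inside $B$. At level $j$, Jensen's inequality gives $\sum_Bt_B\le p_{k_j}$ and $\sum_Bu_B\le d_{k_j}$. Since $t_B^2\le2R_{j+1}^2u_B$,

$$M_Bt_B\le\tau_jt_B+\tau_0u_B+Z_B,\qquad Z_B=\frac{R_{j+1}^2}{2\tau_0}(M_B-\tau_j)_+^2.$$

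Only squares that meet $U$ have $t_B\ne0$. For $j\ge1$, the monotonicity in (7) gives $k_jp_{k_j}\le2\sum_{k_j/2<k\le k_j}d_k$. These ranges of $k$ are disjoint and, by (4), lie above $\log_2w$. Summing over all squares and using (7), we find

$$|(\tilde f,m)|\le C\varepsilon E+\sum_j\sum_{B\cap U\ne\emptyset}Z_B.\tag{15}$$

By (12) and (4), also $\sum_j|U|/R_{j+1}\le\varepsilon E$. Fix $\varepsilon$ so that these two multiples of $E$ total at most $E/8$. Then $X\le\sum_jX_j$, where

$$X_j=\sup_U\Big(\sum_{B\cap U\ne\emptyset}Z_B-|U|/R_{j+1}\Big)_+.$$

Here $U$ runs over finite connected sets containing the origin, and $B$ over squares of side $R_{j+1}$.

It remains to show that a contour cannot profit from visiting the rare squares with $Z_B>0$. Put $\lambda=R_{j+1}^{-4}$ and $\mu=R_{j+1}^{-5}/2$. By (4), $\lambda Z_B\le(M_B-\tau_j)_+^2/2Cs_j$, with the constant of (14). Integrating (14) gives $\langle e^{\lambda Z_B}-1\rangle\le\pi_j$.

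Expand $\prod_B[1+(e^{\lambda Z_B}-1)]$ over subsets of the squares that meet $U$. A walk of at most $2|U|$ steps from the origin visits all of $U$, and we order each subset by first visit. With $B_0$ the square containing the origin, this gives

$$e^{\lambda X_j}\le1+\sum_{N\ge1}\ \sum_{B_1,\dots,B_N\ \text{distinct}}\ \prod_{i=1}^N(e^{\lambda Z_{B_i}}-1)\,e^{-\mu\operatorname{dist}(B_{i-1},B_i)}.$$

The factors are independent, and each sum over a square contributes at most $C\mu^{-2}$. The average is thus bounded by a geometric series of ratio $C\pi_j\mu^{-2}$, which is less than $1/2$ by (4). Hence

$$\langle X_j^2\rangle\le2\lambda^{-2}\langle e^{\lambda X_j}-1\rangle\le CR_{j+1}^{18}\,\pi_j.\tag{16}$$

Since $k_{j+1}\gg g$, the factor $\pi_j$ dominates the power of $R_{j+1}$. Summing the square roots of (16) over $j$ proves (13).

Statement (I) now follows. In a ground state no energy can be released, so $E\le8X$ and $|n_0|=|m_0|\le p_0\le CwX$. Equation (13) gives (5), the powers of $w$ being absorbed by (4).

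At $T>0$ in case (a), the map $n\to n-m$ is injective. The Gibbs probability of selecting a given $m$ is therefore at most $e^{-(E/8-X)/T}$. Fields with $E\le16X$ contribute at most $Cw^2X^2$ to the thermal mean of $n_0^2$. For the others, note that (12) allows at most $e^{Cwp}$ fields with $p_0=p$, and each has $E\ge cp/w$. They contribute at most

$$\sum_{p\ge4}p^2e^{Cwp-cp/(wT)}\le e^{-c/(wT)}$$

when $T\le c/w^2$. This completes the proof of (5).

In case (b), $|h-n|\le1/C_1$. In case (a), $h-n$ is the sum of $(v+Q)^{-1}f-\tilde Qn/v$ and a thermal field of variance at most $wT$. Therefore

$$\langle h_x^2\rangle^{1/2}\le Cw\Big(\sup_y\langle n_y^2\rangle^{1/2}+\sqrt g\,L_a^{-\zeta}\Big)+\sqrt{wT}.\tag{17}$$

This bound is independent of $L$. At $T=0$ it is at most $L_a^{-\zeta/2}$, by (4).

Next we turn to the flux line density away from the defect. Its oscillating part has amplitude proportional to $\langle\cos2\pi h(L_\perp)\rangle$. Let $h^0$ be the defect-free displacement, so that $f=Qh^0$ on the plane. The defect exerts forces only on the plane, and hence

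$$h(L_\perp)=h^0(L_\perp)+\mathcal E(h-h^0).$$

Here $\mathcal E(q)$ is the elastic Green function at distance $L_\perp$, divided by its value at distance zero. Let $\mathcal R(q)$ be the same ratio for the covariance of $h^0$. With isotropic elasticity their scaling forms are $e^{-qL_\perp}$ and $qL_\perp K_1(qL_\perp)$. We need only the bounds, for $L_\perp\ge L_a$,

$$|\mathcal E-1|,\ |\mathcal R-1|\le C|q|L_\perp,\qquad|\mathcal E|,\ |\mathcal R|\le\frac C{|q|L_\perp},\qquad\sum_x|\mathcal E(x)|\le C,\tag{18}$$

and the relation that defines $g$,

$$\int_{|q|>1/L_\perp}\frac{d^2q}{(2\pi)^2}\frac{S}{Q^2}=\frac g{2\pi^2}\ln\frac{L_\perp}{L_a}+O(g).\tag{19}$$

Write $h(L_\perp)=h^\perp+G+\mathcal Eh$, with $h^\perp=h^0(L_\perp)-\mathcal Rh^0$ and $G=(\mathcal R-\mathcal E)h^0$. By construction, the Gaussian variable $h^\perp$ is independent of $h^0$ on the plane, and hence of $G$ and $h$. Its variance is the integral of $(1-|\mathcal R|^2)S/Q^2$, which by (18) has the form (19). The Gaussian variable $G$ has variance $O(g)$. Thus

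$$\langle e^{2\pi ih(L_\perp)}\rangle=e^{O(g)}(L_a/L_\perp)^g\,\langle e^{2\pi i(G+\mathcal Eh)}\rangle.$$

By (17) and (18), the last average differs from $e^{-2\pi^2\langle G^2\rangle}\ge e^{-Cg}$ by at most $CL_a^{-\zeta/2}$. Under (4) this error is less than half of $e^{-Cg}$, which proves (II).

Finally we prove (III). The argument adapts the idea of Garban and Sepúlveda [11] that a rough Gaussian field cannot be reconstructed from its values modulo one. We use their extension of the Fröhlich–Spencer theorem [12]. Give the weight $e^{-\beta(\phi,-\nabla^2\phi)/2}$ to fields $\phi$ that vanish outside $\Lambda$ and take values in $\theta_x+\mathbb Z$ inside. For sufficiently small $\beta$, the variance of $\phi_0$ is at least $(c/\beta)\ln L$, uniformly in the shifts $\theta_x$.

Let $\mathcal M$ be the restriction to $\Lambda$ of the operator $Q^2/S$, and put $\phi=\mathcal M^{-1}(QS^{-1}f)|_\Lambda$. This Gaussian field has covariance $\mathcal M^{-1}$. It is uncorrelated with $f-Q\phi$, and hence independent of it.

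For an integer field $m$ on $\Lambda$, the change $f\to f+Qm$ shifts $\phi$ by $m$. By periodicity of $W$ it also shifts the Gibbs state, or the almost surely unique ground state, by $m$. Given $W$, $f-Q\phi$ and $\theta=\phi\bmod1$, the fields $h-\phi$ and $\phi$ are therefore independent. It follows that

$$\langle h_0^2\rangle\ge\langle\operatorname{Var}(\phi_0\,|\,\theta)\rangle.$$

By (2), $\mathcal M\le-\beta\nabla^2$ with $\beta=C/s$. Hence $e^{-(\phi,\mathcal M\phi)/2}$ is the average of $e^{-\beta(\phi,-\nabla^2\phi)/2+(J,\phi)}$ over a Gaussian source $J$ of covariance $-\beta\nabla^2-\mathcal M$. Completing the square expresses the conditional law of $\phi$ as a mixture of translates of the shifted models above. The variance of a mixture is at least the mean of the variances, which proves (III).

To summarize, a strong defect is locked for $g\le c\,[\ln(L_a/b)]^{1/2}$. When the random manifold regime extends down to the cutoff, $s\sim g(b/L_a)^{2\zeta}$, and every defect is rough for $g\ge C(L_a/b)^{2\zeta}$. The expectation of Ref. [3] is thus correct for large $g$ if the cutoff is placed at $L_a$. It fails at every fixed $g>1$ once $L_a/b$ is large. If the perturbative irrelevance of weak defects [3] is accepted, each plane with $1<g\le c\,[\ln(L_a/b)]^{1/2}$ has a locking transition at finite strength. Across it the exponent of the density oscillations changes from $2g-1$ to $g$.

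Several questions remain open. The balance between $\ln R$ and $\sqrt g\,(\ln R)^{3/4}$ suggests that the lower of the two bounds on the critical $g$ has the correct order, but we have not proved this. The constants were not optimized and give no numerical threshold for a particular material. The proofs also concern the dislocation-free Gaussian theory. The microscopic Bragg glass has non-Gaussian fluctuations [13], and extending (I) to it would require a counterpart of (13) for the full pinning energy.

---

[1] T. Nattermann, Phys. Rev. Lett. **64**, 2454 (1990); T. Giamarchi and P. Le Doussal, Phys. Rev. B **52**, 1242 (1995).

[2] T. Emig, S. Bogner, and T. Nattermann, Phys. Rev. Lett. **83**, 400 (1999).

[3] T. Emig and T. Nattermann, Phys. Rev. Lett. **97**, 177002 (2006), cond-mat/0604345.

[4] A. Petković, T. Emig, and T. Nattermann, Phys. Rev. B **79**, 224512 (2009), arXiv:0903.5530.

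[5] C. L. Kane and M. P. A. Fisher, Phys. Rev. B **46**, 15233 (1992).

[6] T. Leighton and P. Shor, Combinatorica **9**, 161 (1989); M. Talagrand, *Upper and Lower Bounds for Stochastic Processes* (Springer, 2014).

[7] J. Ding and M. Wirth, *Correlation length of the two-dimensional random field Ising model via greedy lattice animal*, arXiv:2011.08768.

[8] J. Ding, F. Huang, and J. Maia, *Phase transitions in low-dimensional long-range random field Ising models*, arXiv:2412.19281.

[9] C. Chalhoub, P. Dario, C. Faipeur, and A. Le Ny, arXiv:2609.18786.

[10] J. Fröhlich and T. Spencer, Commun. Math. Phys. **84**, 87 (1982); D. S. Fisher, J. Fröhlich, and T. Spencer, J. Stat. Phys. **34**, 863 (1984).

[11] C. Garban and A. Sepúlveda, *Statistical reconstruction of the Gaussian free field and KT transition*, arXiv:2002.12284, Sec. 1.2.

[12] J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981).

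[13] A. A. Fedorenko, P. Le Doussal, and K. J. Wiese, EPL **105**, 16002 (2014).
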